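\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\RCD}{\mathrm{RCD}}

\begin{document}

\title{The stability of eigenfunctions' gradient estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an eigenfunction with $|u|\le 1$ on a compact manifold with non-negative Ricci curvature and empty or convex boundary, or on a compact $\RCD(0,n)$ space. We prove that the deficit in the Li-Yau gradient estimate at one point controls the mean deficit over the whole space. The rate is linear, the weight is $(1-u^2)^{3/2}$, and both are optimal. On smooth manifolds we also prove rigidity whenever the Li-Yau bound is the supremum of $|\nabla\sin^{-1}u|^2$, attained or not, and we list all equality cases. This strengthens and corrects a theorem of Xu and Xue.
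\\[3mm]
Mathematics Subject Classification: 35J15, 53C23, 53C24, 58J50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On manifolds with $Rc\geq 0$, the splitting theorem of Cheeger-Gromoll \cite{CG} has a stable version, the almost splitting theorem of Cheeger-Colding \cite{CC}. Every sharp gradient estimate raises the same two questions. What does equality at one point imply, and how much of this remains when equality almost holds?

For Green's functions, the sharp estimate and its equality case are due to Colding \cite{Co}, and Honda-Peng \cite{HP} proved almost rigidity on $\RCD(0,n)$ spaces. Hu-Xu-Yu \cite{HXY} studied both questions for positive harmonic functions on surfaces and for the heat equation. Sun \cite{Sun} recently obtained one-point rigidity for a class of semilinear equations with a hyperbolic model.

For an eigenfunction with $\Delta u=-\lambda u$ and $|u|\le1$, the estimate of Li-Yau \cite{LY} is
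\begin{align}
|\nabla u|^2+\lambda u^2\le\lambda,\qquad\text{that is,}\qquad |\nabla\sin^{-1}u|^2\le\lambda. \label{LY}
\end{align}
The refinements of Zhong-Yang \cite{ZY} and Kr\"oger \cite{Kr} (also see \cite{AX}, and \cite{JZ} for $\RCD$ spaces) gain from the asymmetry between $\max u$ and $-\min u$. They reduce to (\ref{LY}) when these two numbers are equal. The identity $|\nabla u|^2+\lambda u^2\equiv\lambda$ is a main step in the rigidity of the Zhong-Yang eigenvalue bound, proved by Hang-Wang \cite{HW} and, on $\RCD$ spaces, by Ketterer-Kitabeppu-Lakzian \cite{KKL}.

Suppose that equality holds in (\ref{LY}) at one point where $|u|<1$. Farina-Oc\'ariz \cite{FO} showed, for general semilinear equations, that the manifold splits near this point. Xu-Xue \cite{XX}, in the work closest to ours, continued the splitting across the critical set $\{|u|=1\}$ of a compact manifold, with or without boundary. Their argument uses Taylor expansions along a critical hypersurface, so it needs exact equality and a smooth metric.

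Our main result replaces this rigidity statement by an inequality. Define the \emph{mean deficit}
\begin{align*}
\mathcal D(u)=\fint\Big(1-u^2-\frac{|\nabla u|^2}{\lambda}\Big)=1-2\fint u^2 ,
\end{align*}
where $\fint$ is the average over the whole space. It vanishes exactly when (\ref{LY}) is an identity. Throughout the paper, spaces are connected, $n\ge2$, $\lambda>0$ and $u\not\equiv0$.

\begin{theorem}\label{thm main}
Let $X$ be a compact $\RCD(0,n)$ space, and let $\Delta u=-\lambda u$ with $|u|\le1$. Then
\begin{align}
|\nabla u|^2+\lambda u^2+c\,\lambda\,(1-u^2)^{3/2}\,\mathcal D(u)\le\lambda \label{main}
\end{align}
almost everywhere, where $c=\exp\big(-C(n)(1+\sqrt\lambda\diam X)^n\big)$.

The same inequality holds at every point of a compact manifold $M^n$ with $Rc\ge0$ and empty or smooth convex boundary, for both Neumann and Dirichlet eigenfunctions.
\end{theorem}

Neither the exponent $3/2$ nor the exponent $1$ of $\mathcal D(u)$ can be lowered, and $c$ must depend on $\sqrt\lambda\diam X$. This is so already for closed surfaces; see Example \ref{ex sharp}.

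\begin{cor}\label{cor main}
Let $M^n$ and $u$ be as in the second part of Theorem \ref{thm main}, and let $\Theta=\sin^{-1}u$. Suppose that
$$|\nabla\Theta|^2(p)\ge\lambda\big(1-\delta\sqrt{1-u^2(p)}\big)$$
at one point $p$ with $|u(p)|<1$. Then $\mathcal D(u)\le\delta/c$, and
\begin{align*}
\frac1{\mathrm{vol}(M^n)}\int_{\{|u|<1\}}(1-u^2)^2\Big(|\nabla^2\Theta|^2+Rc(\nabla\Theta,\nabla\Theta)\Big)\le\frac{2\lambda^2\delta}{c}.
\end{align*}
In the closed and Neumann cases the following also holds, for some $r_0=r_0(n)>0$. Let $\eta>0$, and let $\delta$ be small in terms of $\eta$, $n$ and an upper bound for $\sqrt\lambda\diam M^n$. Then every ball of radius $r_0/\sqrt\lambda$ centered on $u^{-1}(0)$ is within Gromov-Hausdorff distance $\eta/\sqrt\lambda$ of a ball in a product $\mathbb R\times Z$.
\end{cor}

Our second theorem is set in the exact framework of \cite{XX}. It does not require the bound in (\ref{LY}) to be attained.

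\begin{theorem}\label{thm rigid}
Let $M^n$ be compact with $Rc\ge0$, and let $\Delta u=-\lambda u$ with $\max|u|=1$. Assume that $\partial M^n$ is empty, or smooth and convex with $\frac{\partial u}{\partial\vec n}=0$, or smooth and mean convex with $u|_{\partial M^n}=0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_{\{|u|<1\}}|\nabla\sin^{-1}u|^2=\lambda$.
\item[(b)] $\nabla^2u$ has rank one at some point where $|u|=1$.
\item[(c)] $|\nabla u|^2+\lambda u^2\equiv\lambda$.
\item[(d)] $M^n$ is obtained from a compact Riemannian product $[s_0,s_1]\times N^{n-1}$, on which $u=\sin(\sqrt\lambda s)$, in one of two ways:
\begin{enumerate}
\item[(1)] $s_1-s_0\in\frac{2\pi}{\sqrt\lambda}\mathbb Z^+$, and the two ends are glued by an isometry of $N^{n-1}$.
\item[(2)] Each end is either a component of $\partial M^n$, or is \emph{folded}, that is, glued to itself by an isometric involution of $N^{n-1}$ without fixed points. Here $|u|=1$ on folded ends and on Neumann ends, and $u=0$ on Dirichlet ends.
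\end{enumerate}
\end{enumerate}
In (d), $N^{n-1}$ can have boundary only in the Neumann case, and only if neither end is a component of $\partial M^n$.
\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem 1.2]{XX} is that $M^n=\mathbb S^1\times N^{n-1}$ if $\partial M^n=\emptyset$, and $M^n=[0,\ell]\times N^{n-1}$ otherwise, with $N^{n-1}$ closed. This omits some spaces in each of the three cases. Take $u=\sin s$. The flat Klein bottle $(\mathbb R\times\mathbb S^1)/\{(s,\vartheta)\sim(s+2\pi,-\vartheta)\}$ is a closed example. Folding the end $s=\frac\pi2$ of $[-\frac\pi2,\frac\pi2]\times\mathbb S^1$ or of $[0,\frac\pi2]\times\mathbb S^1$ by the antipodal map gives flat M\"obius bands, with Neumann or Dirichlet condition respectively. The product of a circle and a flat disk is another Neumann example.
\end{remark}

\begin{remark}
We do not prove Theorem \ref{thm main} for boundaries that are only mean convex, and we do not claim that the dependence of $c$ on the diameter is optimal.
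\end{remark}

The paper is arranged as follows. Section \ref{sec deficit} contains a differential inequality for the deficit and two consequences of it. One is a lower barrier, which produces the weight $(1-u^2)^{3/2}$. The other is a weak Harnack inequality on one component $W$ of $\{|\sin^{-1}u|<1\}$. The differential inequality degenerates where $|u|=1$, and the main difficulty is to pass these levels without loss.

In Section \ref{sec distance} we construct a function $t$ which behaves like the distance from $W$. Away from $W$ it has $|\nabla t|=1$, and the positive part of $\Delta t$ is bounded in $L^1$ by the deficit. The key point, used in Section \ref{sec stability}, is that for such a function the vector field
$$Y=(1-u\sin t)\nabla t-\cos t\,\nabla u$$
satisfies (when $\lambda=1$)
$$\Div Y=(1-u\sin t)\Delta t,\qquad Y\cdot\nabla t\ge\tfrac12(1-u^2-|\nabla u|^2).$$
Neither relation degenerates at critical points of $u$. So the flux of $Y$ carries the estimate from $W$ to the whole space. Theorem \ref{thm rigid} is proved in Section \ref{sec equality}.

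\section{The deficit of the gradient estimate}\label{sec deficit}

We use the usual chain and Leibniz rules on $\RCD(0,n)$ spaces $(X,d,m)$, where $m$ has full support, and the following known facts.
\begin{enumerate}
\item[(F1)] $X$ is proper and geodesic, and satisfies the Bishop-Gromov inequality. For Lipschitz $f$, $|\nabla f|$ is a.e.\ the pointwise Lipschitz constant \cite{Ch}. A Sobolev function with $|\nabla f|\le L$ has an $L$-Lipschitz representative \cite{AGS}.
\item[(F2)] The heat flow $h_s$ is given by absolutely continuous probability kernels, which converge weakly to Dirac masses as $s\to0$. It maps bounded functions to Lipschitz functions and does not increase Lipschitz constants \cite{AGS}. In particular, bounded eigenfunctions are Lipschitz.
\item[(F3)] If $f\in D(\Delta)$ is bounded and Lipschitz and $\Delta f\in W^{1,2}$, then $|\nabla f|^2\in W^{1,2}$ and $\frac12\Delta|\nabla f|^2\ge\nabla f\cdot\nabla\Delta f$ weakly \cite{Sa}.
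\item[(F4)] The distance $\rho$ from a compact set satisfies $\Delta(\rho^2/2)\le n$ weakly \cite{Gi}.
\item[(F5)] There is $q=q(n)\in(1,2]$ such that, if $0\le\phi\in W^{1,2}$ and $\Delta\phi\le K\phi$ weakly on $B_{1/2}(x)$, then
$$\Big(\fint_{B_{1/4}(x)}\phi^q\Big)^{1/q}\le C(n,K)\essinf_{B_{1/4}(x)}\phi .$$
This is Moser's weak Harnack inequality, which needs only volume doubling and the Poincar\'e inequality \cite{Ra}. It follows from \cite[Chapter 8]{BB}, applied to the superharmonic function $\phi(x)\cos(\sqrt Kz)$ on small balls of $X\times\mathbb R$ centered at $z=0$.
\item[(F6)] A connected covering space of $X$, with the lifted length metric and measure, is $\RCD(0,n)$ \cite{MW}.
\item[(F7)] A compact $M^n$ with $Rc\ge0$ and empty or convex boundary is $\RCD(0,n)$, and its Laplacian is the Neumann Laplacian \cite{Han}. If $\partial M^n\ne\emptyset$, its double is also $\RCD(0,n)$ \cite{KKS}.
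\end{enumerate}

\begin{notation}
By scaling, from now on $\lambda=1$ and the total measure is $1$. We assume $|u|\le1$ and work in one of two settings:
\begin{enumerate}
\item[(R)] $X$ is a compact $\RCD(0,n)$ space;
\item[(M)] $X=M^n$ is a compact manifold with $Rc\geq 0$, with boundary and boundary condition as in Theorem \ref{thm rigid}.
\end{enumerate}
Put $\Theta=\sin^{-1}u$, $S=\cos\Theta$ and $P=1-u^2-|\nabla u|^2$. On $\{|u|<1\}$ put $w=1-|\nabla\Theta|^2$. On that set, the chain rule gives
\begin{align}
P=S^2w,\qquad \Delta\Theta=-w\tan\Theta,\qquad \Delta S=\frac wS-S. \label{Theta}
\end{align}
Let $R=1+\diam X$. The letter $C$ denotes constants depending only on $n$, and $\Lambda$ denotes constants of the form $\exp(CR^n)$. Both may change from line to line.
\end{notation}

The next lemma is a divergence form of the Bochner computation in \cite[Lemma 2.3]{XX}. It also contains a short proof of (\ref{LY}).

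\begin{lemma}\label{lem Bochner}
Let $\mathcal B=0$ in setting (R), and $\mathcal B=|\nabla^2\Theta|^2+Rc(\nabla\Theta,\nabla\Theta)$ in setting (M). For every $0\le\psi\in W^{1,2}$ with compact support in $\{|u|<1\}$,
\begin{align}
\int S^2\nabla w\cdot\nabla\psi+2w(1-w)\psi\ \ge\ 2\int S^2\mathcal B\,\psi. \label{weak}
\end{align}
Moreover $P\ge0$, and $0\le w\le1$.
\end{lemma}

\begin{proof}
By (\ref{Theta}) and Bochner's formula,
$$-\tfrac12\Delta w\ge\mathcal B-\tan\Theta\,\nabla\Theta\cdot\nabla w-S^{-2}w(1-w).$$
In setting (R) this is (F3) for $\alpha(u)$, where $\alpha$ is smooth and equals $\sin^{-1}$ near $u(\operatorname{supp}\psi)$. Since $\nabla S^2=-2S^2\tan\Theta\,\nabla\Theta$, multiplication by $-2S^2$ gives
\begin{align}
\Div(S^2\nabla w)\le2w(1-w)-2S^2\mathcal B. \label{strong}
\end{align}
In setting (M), we have $\frac{\partial w}{\partial\vec n}\ge0$ for the outer normal $\vec n$, by \cite[Lemma 2.1]{XX}. So (\ref{weak}) holds in both settings.

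If $\max|u|<1$, take $\psi=\max\{-w,0\}$. Then $\int S^2|\nabla\psi|^2+2\psi^2(1+\psi)\le0$, so $w\ge0$. In general, apply this to $\kappa u$ and let $\kappa\uparrow1$.
\end{proof}

Barriers depending on $\Theta$ go back to \cite{ZY}. The following one is a quantitative substitute for the Hopf type argument of \cite[Section 4]{XX}.

\begin{lemma}\label{lem barrier}
In setting (R) or (M), let $\Omega$ be a component of $\{|u|<1\}$ and let $\epsilon>0$. If $w\ge\epsilon$ a.e.\ on $\Omega\cap\{|\Theta|<\frac18\}$, then $w\ge\frac{\epsilon}{16}S$ a.e.\ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\beta=\epsilon\tan(\frac1{16})\cot|\Theta|$ on $\Omega'=\Omega\cap\{|\Theta|>\frac1{16}\}$. From (\ref{Theta}),
\begin{align}
\Div(S^2\nabla\beta)=\frac{2(1-w)}{u^2}\beta+w\beta\ge2(1-w)\beta. \label{beta}
\end{align}
For $\tau>0$, let $\psi=(\beta-w-\tau)_+$ on $\Omega'$ and $\psi=0$ elsewhere. Where $\frac1{16}<|\Theta|<\frac18$ we have $\beta\le\epsilon\le w$. Also $\beta\to0$ as $|\Theta|\to\frac\pi2$. Hence $\psi\in W^{1,2}$, and it has compact support in $\Omega\cap\{|\Theta|\ge\frac18\}$.

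Test (\ref{beta}) with $\psi$. There is no boundary term in setting (M): in the Neumann case $\frac{\partial\beta}{\partial\vec n}=0$, and in the Dirichlet case $\psi=0$ near $\partial M^n$. Subtracting (\ref{weak}), we get
$$\int S^2|\nabla\psi|^2+2(1-w)(\psi+\tau)\psi\le0 .$$
So $\psi$ is constant. It vanishes near the non-empty set $u^{-1}(0)$, hence $\psi=0$. Letting $\tau\to0$ gives $w\ge\beta\ge\frac\epsilon{16}S$ on $\Omega'$. On the rest of $\Omega$ we have $w\ge\epsilon$.
\end{proof}

\begin{lemma}\label{lem Harnack}
In setting (R), assume $\max|u|<1$, and let $W$ be a component of $\{|\Theta|<1\}$. Then $\|w\|_{L^q(W)}\le\Lambda\essinf_Ww$.
\end{lemma}

\begin{proof}
Let $\phi=Sw$. By (\ref{Theta}) and (\ref{strong}), we have weakly
$$\Delta\phi=S^{-1}\Div(S^2\nabla w)+w\Delta S\le2S^{-2}\phi .$$
Choose a maximal $\frac18$-separated set $\{x_1,\dots,x_J\}\subset W$. The Bishop-Gromov inequality gives $J\le(16R)^n$. As $\Theta$ is $1$-Lipschitz, $S\ge\cos\frac32>0$ on each $B_{1/2}(x_j)$. Put $B_j=B_{1/4}(x_j)$ and $a_j=\essinf_{B_j}\phi$. Then $(\fint_{B_j}\phi^q)^{1/q}\le Ca_j$ by (F5).

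If $z\in B_{1/8}(x_i)\cap B_{1/8}(x_j)$, then $B_{1/8}(z)\subset B_i\cap B_j$, and so
$$a_j\le\fint_{B_{1/8}(z)}\phi\le C\fint_{B_i}\phi\le Ca_i .$$
The balls $B_{1/8}(x_j)$ are centered in the connected set $W$ and cover it. Thus any two of them are joined by a chain of at most $J$ intersecting ones. This gives $\max_ja_j\le C^J\min_ja_j\le C^J\essinf_Ww$. Summing over $j$ proves the lemma.
\end{proof}

\section{The distance function induced by eigenfunctions}\label{sec distance}

In this section we work in setting (R), and assume that for some $\kappa\in(0,1)$,
\begin{align}
|u|\le\kappa,\qquad |\nabla\Theta|\le\kappa. \label{kappa}
\end{align}
The constants $C$ and $\Lambda$ will not depend on $\kappa$. Since $\int u=0$, the open set $\{|\Theta|<\frac18\}$ is not empty. Define
\begin{align}
\epsilon=\essinf_{\{|\Theta|<1/8\}}w\in(0,1]. \label{eps}
\end{align}
Among the countably many components of $\{|\Theta|<1\}$, fix one, $W$, which meets $\{|\Theta|<\frac18,\ w<2\epsilon\}$ in a set of positive measure. By Lemma \ref{lem Harnack},
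\begin{align}
\|w\|_{L^q(W)}\le\Lambda\epsilon. \label{w small}
\end{align}

The set $W$ need not separate $X$, so we pass to a covering space. Define $F:X\to\mathbb R/2\mathbb Z$ by $F=\Theta$ on $W$ and $F=1$ elsewhere. Because $|\Theta|=1$ on $\partial W$ and $X$ is geodesic, $F$ is $\kappa$-Lipschitz. Let $\hat X$ be the component of
$$\{(x,s)\in X\times\mathbb R:\ F(x)=s \bmod 2\}$$
which contains the graph of $\Theta|_W$. It is a covering space of $X$, hence $\RCD(0,n)$ by (F6). We keep the names $d,m,u,\Theta,w,P$ for the lifted objects.

Put $f(x,s)=s$ and $\sigma=|f|$. The function $\sigma$ is proper and $\kappa$-Lipschitz on $\hat X$. Counting sheets gives
\begin{align}
m(\{\sigma\le a\})\le a+1\qquad\text{for all }a>0. \label{sheets}
\end{align}
The set $\{\sigma<1\}$ is the graph of $\Theta|_W$, and we identify it with $W$. On it, $f=\Theta$ and $|\nabla\sigma|^2=1-w$.

We now define a distance from the level sets of $\sigma$, in which starting from a higher level carries a small penalty.

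\begin{definition}
Let $G(s)=(1-16s^2)^{-k}-1$ for $0\le s<\frac14$, where $k=\frac2{q-1}$. Put
$$V=\{\sigma<\tfrac14\},\qquad \Phi=\sigma+\epsilon G(\sigma)\ \text{ on }V,\qquad T=R+1+G(\tfrac18),$$
and define on $\hat X$
$$t(y)=\min\Big\{T,\ \inf_{x\in V}\big(\Phi(x)+d(x,y)\big)\Big\},\qquad A=\{t<T\}\cap\{\sigma>\tfrac14\}.$$
\end{definition}

Note that $T\le CR$. Since $kq=k+2$, we also have
\begin{align}
G(0)=G'(0)=0,\qquad G'\ge0,\qquad 0\le G''\le C(1+G)^q. \label{G}
\end{align}

\begin{prop}\label{prop t}
The function $t$ has the following properties.
\begin{enumerate}
\item[(a)] It is $1$-Lipschitz, $t\ge\min\{\sigma,T\}$, and the set $\{t<T\}$ projects onto $X$.
\item[(b)] $|\nabla t|=1$ a.e.\ on $A$.
\item[(c)] $\int_{\{\sigma<3/4\}}(t-\sigma)\le\Lambda\epsilon$.
\item[(d)] There is a continuous function $H\ge0$ with $\int_AH\le\Lambda\epsilon$, such that
\begin{align}
-\int\nabla t\cdot\nabla\psi\le\int H\psi \label{Lap t}
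\end{align}
for every Lipschitz $\psi\ge0$ which vanishes outside $A$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step (1)}. The function $t$ is an infimum of $1$-Lipschitz functions, and $t\le\Phi$ on $V$. From $\Phi(x)+d(x,y)\ge\sigma(y)$ we get $t\ge\min\{\sigma,T\}$. In particular, $T-t$ has compact support. Pick $x_0$ with $\sigma(x_0)<\frac18$. Then $t<T$ on $B_R(x_0)$, and this ball projects onto $X$. This proves (a).

Let $y\in A$. Since $G(s)\to\infty$ as $s\to\frac14$, the infimum defining $t(y)$ is attained at some $x=x(y)\in V$. Moreover $\sigma(x)\le b_1$ for some $b_1<\frac14$ independent of $y$. We have $x\ne y$, and $t$ decreases at unit speed along a geodesic from $y$ to $x$. So (b) follows from (F1).

Moving $x$ towards $y$ along this geodesic cannot decrease $\Phi(x)+d(x,y)$. As $\sigma$ is $\kappa$-Lipschitz, this gives
$$\kappa\big(1+\epsilon G'(\sigma(x))\big)\ge1 .$$
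Since $\kappa<1$ and $G'(0)=0$, we get $\sigma(x)\ge b_0$ for some $b_0>0$ independent of $y$.

Define $\rho=d(\cdot,V)$ and $E=(t-\frac14-\rho)_+$. Let $z$ be the first point with $\sigma(z)=\frac14$ on a geodesic from $x$ to $y$. Then $d(x,z)\ge\frac14-\sigma(x)$ and $d(z,y)\ge\rho(y)$. Hence
\begin{align}
\epsilon G(\sigma(x(y)))\le E(y)\qquad\text{for all }y\in A. \label{contact}
\end{align}

\textbf{Step (2)}. We prove (\ref{Lap t}) with $H=C\epsilon(1+E/\epsilon)^q$. The use of the heat flow to carry a Laplacian bound through an inf-convolution is due to Mondino-Semola \cite{MS}.

Choose $\chi\in C_c^\infty((0,\frac14))$ with $0\le\chi\le1$ and $\chi=1$ near $[b_0,b_1]$. Put $\tilde\Phi=T+\chi(\sigma)(\Phi-T)$ on $V$, and $\tilde\Phi=T$ elsewhere. Then $t\le\tilde\Phi$ on $\hat X$, and $\Delta\tilde\Phi$ is bounded. On $\{0<\sigma<1\}$ we have $\Delta\sigma=-w\tan\sigma\le0$ by (\ref{Theta}). Therefore, near $\{b_0\le\sigma\le b_1\}$,
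$$\Delta\tilde\Phi=\epsilon G''(\sigma)|\nabla\sigma|^2+(1+\epsilon G'(\sigma))\Delta\sigma\le\epsilon G''(\sigma).$$

Let $y\in A$ and $x=x(y)$. Then $t(y)=\tilde\Phi(x)+d(x,y)$, and $h_st$ is $1$-Lipschitz by (F2). So
$$h_st(y)-t(y)\le h_st(x)-\tilde\Phi(x)\le h_s\tilde\Phi(x)-\tilde\Phi(x)=\int_0^sh_\tau(\Delta\tilde\Phi)(x)\,d\tau .$$
The last identity holds at every point, because both sides are continuous. Thus $(h_st-t)/s\le\|\Delta\tilde\Phi\|_\infty$ on $A$. By (F2), (\ref{G}) and (\ref{contact}),
$$\limsup_{s\to0}\frac{h_st(y)-t(y)}s\le\epsilon G''(\sigma(x))\le H(y).$$
Since $T-t$ and $\psi$ lie in $W^{1,2}$, we have $\int\psi\,(h_st-t)/s\to-\int\nabla t\cdot\nabla\psi$. Fatou's lemma now gives (\ref{Lap t}).

\textbf{Step (3)}. Let $U=\{\sigma<\frac34\}$ and $D=t-\sigma$. On $W$ we have $0\le D\le T$, and $D=0$ where $\sigma=0$. Put $\psi=(\frac34-\sigma)D^q$ on $U$ and $\psi=0$ elsewhere. Then $\sgn(f)\psi$ is Lipschitz with compact support in $W$. Testing the equation for $\Theta$ in (\ref{Theta}) with it gives
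$$\int\nabla\sigma\cdot\nabla\psi=\int\psi\,w\tan\sigma\ge0 .$$
On $W$ we also have $\nabla D\cdot\nabla\sigma\le1-|\nabla\sigma|^2=w$. Hence
$$\int_UD^q(1-w)\le q\int_UD^{q-1}w,\qquad\text{and so}\qquad\int_UD^q\le(T+q)\int_UD^{q-1}w .$$
By H\"older's inequality and (\ref{w small}),
\begin{align}
\|D\|_{L^q(U)}\le\Lambda\epsilon. \label{D small}
\end{align}
As $m(U)\le1$, this proves (c).

\textbf{Step (4)}. It remains to bound $\int_AH$. Since $\sigma\le\frac14+\rho$, the set $\{\rho\le\frac14\}$ lies in $U$, and $E\le D$ on $U$. The function $E$ is supported in $\{\rho\le T\}$. Almost everywhere on $\{\rho>0\}$ we have $|\nabla\rho|=1$, and therefore $\nabla E\cdot\nabla\rho\le0$.

Test (F4) with $\eta(\rho)E^q$, where $\eta(s)=\min\{4^{n+2}s,\ s^{-n-1}\}$. This gives
$$-\int\rho\,\eta'(\rho)E^q\le n\int\eta(\rho)E^q .$$
Here $-s\eta'=(n+1)\eta$ for $s>\frac14$, and $-s\eta'=-\eta$ for $s<\frac14$. So
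$$\int_{\{\rho>1/4\}}\rho^{-n-1}E^q\le(n+1)4^{n+1}\int_{\{\rho\le1/4\}}E^q .$$
Together with (\ref{D small}), this yields $\int E^q\le CT^{n+1}\int_UD^q\le\Lambda\epsilon^q$. Finally, $m(A)\le T+1$ by (a) and (\ref{sheets}). Hence
$$\int_AH\le C\epsilon\,m(A)+C\epsilon^{1-q}\int E^q\le\Lambda\epsilon ,$$
and (d) is proved.
\end{proof}

\section{The global stability}\label{sec stability}

\begin{prop}\label{prop flux}
In setting (R), assume (\ref{kappa}) and define $\epsilon$ by (\ref{eps}). Then $\int_XP\le\Lambda\epsilon$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. We use the objects of Section \ref{sec distance}. On $\{\sigma>0\}\subset\hat X$ put $v=\sgn(f)u$. There $\Delta v=-v$ and $v^2+|\nabla v|^2=1-P$, and $v=\sin\sigma$ where $\sigma<1$. Define
$$Y=(1-v\sin t)\nabla t-\cos t\,\nabla v .$$

Let $\varphi\ge0$ be a Lipschitz function which vanishes outside $A$. Apply (\ref{Lap t}) to $\psi=(1-v\sin t)\varphi$, and use $|\nabla t|=1$ on $A$. We get
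$$-\int(1-v\sin t)\nabla t\cdot\nabla\varphi+\int\varphi\,(\sin t\,\nabla v\cdot\nabla t+v\cos t)\le2\int H\varphi .$$
Testing $\Delta v=-v$ with $\varphi\cos t$ shows that the second integral on the left equals $\int\cos t\,\nabla v\cdot\nabla\varphi$. Thus
\begin{align}
-\int Y\cdot\nabla\varphi\le2\int H\varphi. \label{div Y}
\end{align}

\textbf{Step (2)}. Almost everywhere on $A$, the Cauchy-Schwarz inequality gives
\begin{align}
Y\cdot\nabla t=1-v\sin t-\cos t\,\nabla v\cdot\nabla t\ge1-\sqrt{1-P}\ge\tfrac12P. \label{flux lower}
\end{align}
Almost everywhere on $\{0<\sigma<1\}$, we have
\begin{align}
Y\cdot\nabla\sigma&=(1-\sin\sigma\sin t)\nabla t\cdot\nabla\sigma-(1-w)\cos t\cos\sigma\nonumber\\
&\le1-\cos(t-\sigma)+w\le(t-\sigma)+w. \label{flux upper}
\end{align}

\textbf{Step (3)}. Let $\zeta=\min\{1,(4\sigma-1)_+\}$, and take $\varphi=\zeta\,(T-t)$ in (\ref{div Y}). Since $\nabla t=0$ a.e.\ on $\{t=T\}$, we obtain
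$$\int_A\zeta\,Y\cdot\nabla t\le2T\int_AH+4\int_{\{1/4<\sigma<1/2\}}(T-t)\,Y\cdot\nabla\sigma .$$
By (\ref{flux upper}), (\ref{w small}) and Proposition \ref{prop t}, the right side is at most $\Lambda\epsilon$. So $\int_A\zeta P\le\Lambda\epsilon$ by (\ref{flux lower}).

The set $\{t<T\}$ projects onto $X$ and is contained in $W\cup(A\cap\{\zeta=1\})$. Since $0\le P\le w$, we conclude that
$$\int_XP\le\int_Ww+\int_A\zeta P\le\Lambda\epsilon ,$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
First assume (\ref{kappa}). Lemma \ref{lem barrier} with $\Omega=X$ and Proposition \ref{prop flux} give
$$P=S^2w\ge\frac\epsilon{16}S^3\ge\Lambda^{-1}S^3\int_XP\qquad\text{a.e.}$$
This is (\ref{main}).

For general $u$ and $0<\kappa<1$, Lemma \ref{lem Bochner} gives $|\nabla(\kappa u)|^2\le\kappa^2(1-\kappa^2u^2)$. So $\kappa u$ satisfies (\ref{kappa}). Apply the first case to $\kappa u$, and let $\kappa\uparrow1$ along a sequence.

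Closed manifolds and the Neumann case are covered by (F7). In the Dirichlet case, the odd extension of $u$ is an eigenfunction on the double of $M^n$, with the same value of $\mathcal D$. The double is $\RCD(0,n)$ and has diameter at most $2\diam M^n$. On a manifold, (\ref{main}) holds everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
\textbf{Step (1)}. The hypothesis says $P(p)\le\delta S^3(p)$. So $\mathcal D(u)\le\delta/c$ by (\ref{main}).

If $\max|u|<1$, take $\psi=S^2$ in (\ref{weak}). On $\partial M^n$ we have $\frac{\partial S^2}{\partial\vec n}=-2u\frac{\partial u}{\partial\vec n}=0$. Also $\Div(S^2\nabla S^2)\ge2S^2(u^2-|\nabla u|^2)\ge-2S^2$. Hence
$$2\int S^4\mathcal B\le-\int w\Div(S^2\nabla S^2)+2\int P\le4\int P .$$
The case $\max|u|=1$ follows by applying this to $\kappa u$ and using Fatou's lemma. This proves the integral estimate.

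\textbf{Step (2)}. We use the local splitting theorem of Bru\`e-Naber-Semola \cite[Theorems 3.4 and 3.8]{BNS} in the following form. There is $r_0=r_0(n)>0$ such that, if a ball $B_1(z)$ of an $\RCD(0,n)$ space carries a harmonic function whose gradient has norm $1$, then $B_{r_0}(z)$ is arbitrarily Gromov-Hausdorff close to balls in products $\mathbb R\times Z$.

Suppose that the last assertion of the corollary fails for some $\eta$. Then there are counterexamples $(M_i,u_i,z_i)$ with bounded diameter, $u_i(z_i)=0$ and $\mathcal D(u_i)\to0$. The $u_i$ are $1$-Lipschitz. By compactness of the $\RCD$ class and spectral convergence \cite{GMS}, a subsequence converges to $(X,u,z)$, where $X$ is $\RCD(0,n)$ and
$$\Delta u=-u,\qquad |u|\le1,\qquad u(z)=0,\qquad \int u^2=\tfrac12 .$$
Thus $P=0$ a.e. On $B_1(z)$ we have $|u|<1$, so (\ref{Theta}) shows that $\Theta$ is harmonic there with $|\nabla\Theta|=1$. As $B_{r_0}(z_i)$ converges to $B_{r_0}(z)$, this is a contradiction.
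\end{proof}

\begin{example}\label{ex sharp}
(1) On the flat torus $\mathbb R^2/(2\pi\mathbb Z)^2$, let $u=(1-a)\cos x+a\cos y$ with $0<a<1$. Then $P=2a(1-a)(1-\cos x\cos y)$. At the point $(\frac\pi2,\frac\pi2)$ we have $u=0$ and $P=\mathcal D(u)=2a(1-a)$. Letting $a\to0$ shows that $\mathcal D(u)$ cannot be replaced in (\ref{main}) by $\mathcal D(u)^\alpha$ with $\alpha<1$.

(2) For $a>0$, let $u$ solve
$$u''+\frac a{1+ax}u'+u=0,\qquad u(0)=1,\quad u'(0)=0,$$
and let $\ell$ be the $j$-th positive zero of $u'$. Then $u$ is an eigenfunction of the $\RCD(0,2)$ space $X=([0,\ell],(1+ax)dx)$. We have $P(0)=0$ and $P'=\frac{2a}{1+ax}(u')^2$. So $|u|\le1$ and $\mathcal D(u)>0$. As $x\to0$,
$$P\sim\tfrac23ax^3,\qquad 1-u^2\sim x^2 .$$
Hence the exponent $3/2$ cannot be lowered.

As $a\to0$, we have $\ell\to j\pi$, $u\to\cos x$ and $P/a\to x-\sin x\cos x$ uniformly. So $P(\frac\pi2)/\mathcal D(u)\to1/j$, and $c$ cannot be independent of the diameter.

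Both conclusions also hold for closed surfaces. Let $g_i$ be a concave smoothing of $\min\{x,\ (1+ax)/i,\ \ell-x\}$ near its two corners. The spheres $dx^2+g_i^2d\vartheta^2$ have non-negative curvature and converge to $X$ in the measured Gromov-Hausdorff sense. By spectral convergence \cite{GMS}, an inequality of the form (\ref{main}) with a uniform constant on these spheres would pass to $X$.
\end{example}

\section{The equality case}\label{sec equality}

In Example \ref{ex sharp} (2) we have $\sup|\nabla\Theta|=1$ but $P\not\equiv0$. So the implication from (a) to (c) in Theorem \ref{thm rigid} fails on $\RCD$ spaces, and its proof has to use smoothness.

\begin{proof}[Proof of Theorem \ref{thm rigid}]
We are in setting (M). Define the smooth tensor
$$Q=du\otimes du-u\nabla^2u .$$
Let $z$ be a point with $|u(z)|=1$. Then $\nabla u(z)=0$ by Lemma \ref{lem Bochner}, and at $z$ we have
\begin{align}
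Q=-u\nabla^2u\ge0,\qquad \operatorname{tr}Q=1,\qquad \nabla^2P=2(Q-Q^2). \label{Q}
\end{align}
If moreover $z\in\partial M^n$, we are in the Neumann case. Differentiating $\frac{\partial u}{\partial\vec n}=0$ along the boundary then shows that $\vec n$ is an eigenvector of $Q(z)$.

Clearly (d) implies (c), and (c) implies (a). By (\ref{Q}), (c) also implies (b). Steps (1)--(3) show that each of (a) and (b) implies (c). Steps (4) and (5) show that (c) implies (d).

\textbf{Step (1)}. Let $\Omega$ be a component of $\{|u|<1\}$. We claim that
\begin{align}
\text{either}\quad P\equiv0\ \text{ on }\Omega,\qquad\text{or}\quad \inf_\Omega P/S^3>0. \label{dichotomy}
\end{align}
We have $w\ge0$, $\Div(S^2\nabla w)\le2w$ and $\frac{\partial w}{\partial\vec n}\ge0$. As in \cite{FO,XX}, the strong maximum principle and Hopf's lemma \cite[Lemma 3.4 and Theorem 3.5]{GT} show that $w\equiv0$ or $w>0$ on $\Omega$. In the second case, $w$ has a positive lower bound on the compact set $\Omega\cap\{|\Theta|\le\frac18\}$. Then Lemma \ref{lem barrier} gives the second alternative in (\ref{dichotomy}).

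\textbf{Step (2)}. Suppose that $|u(z)|=1$ and $Q(z)=e\otimes e$ for a unit vector $e$. We show that $P\equiv0$ near $z$. We may assume $u(z)=1$. If $z\in\partial M^n$, then $e$ is tangent or normal to the boundary. So there are two cases:
\begin{enumerate}
\item[(i)] $z$ is an interior point, or $e$ is tangent to $\partial M^n$;
\item[(ii)] $z\in\partial M^n$ and $e$ is the inner normal.
\end{enumerate}
Choose coordinates $(x_1,x')\in I\times O$ centered at $z$, with $\partial_1=e$ at $z$. If $z\in\partial M^n$, take Fermi coordinates. In case (i), $I=(-r,r)$ and $O$ is a ball or a half ball. In case (ii), $I=[0,r)$ and $O$ is a ball. Subscripts will denote partial derivatives.

After shrinking $I$ and then $O$, we have $u>0$ and $u_{11}<0$, and $u_1$ vanishes exactly on a continuous graph $x_1=\xi(x')$ with $\xi(0)=0$. In case (ii), $\xi\equiv0$. The sets $O^\pm=\{\pm(x_1-\xi(x'))>0\}$ are connected and lie in $\{|u|<1\}$, and their union is dense in $I\times O$. Each of them contains one half of the axis $\gamma(s)=(s,0)$, except that $O^-$ is empty in case (ii).

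Along $\gamma$, both $S^2$ and $|\nabla u|^2$ equal $s^2+O(s^3)$. So $P(\gamma(s))=bs^3+O(s^4)$ for some $b$. In case (i), $P\ge0$ forces $b=0$.

In case (ii), the tangential derivatives of $u$ are $O(s^2)$ along $\gamma$, and Taylor expansion gives $b=\frac23u_{111}(z)$. Write the equation as
$$u_{11}+\mu u_1+\Delta_{x_1}u=-u .$$
Here $\Delta_{x_1}$ is the Laplacian of the level set of $x_1$, and $\mu=\partial_1\log\sqrt{\det g}$. Convexity gives $\mu(z)\le0$. Differentiate the equation in $x_1$ at $z$. We have $u_1=0$ on the boundary, and the first and second tangential derivatives of $u$ vanish at $z$. Hence $u_{111}(z)=-\mu(z)u_{11}(z)=\mu(z)\le0$. As $P\ge0$, again $b=0$.

In both cases $P/S^3\to0$ along $\gamma$ as $s\to0$. By (\ref{dichotomy}), $P\equiv0$ on $O^\pm$, and therefore near $z$.

\textbf{Step (3)}. Let $\mathcal Z$ be the interior of $\{P=0\}$ in $M^n$. Let $z$ be in its closure. If $|u(z)|<1$, then $z\in\mathcal Z$ by Step (1). If $|u(z)|=1$, then $\nabla^2P(z)=0$. By (\ref{Q}), $Q(z)$ is then a projection of rank one, so $z\in\mathcal Z$ by Step (2). Thus $\mathcal Z$ is open and closed, and (c) holds as soon as $\mathcal Z\ne\emptyset$. By Step (2), this is the case under (b).

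Now assume (a), and suppose that (b) fails. By (\ref{Q}), all eigenvalues of $Q$ are less than $1$ on $\{|u|=1\}$. By compactness, there are $a\in(0,1)$ and $\eta\in(0,1-a)$ with $\nabla^2u\ge-a\,g$ on $\{u>1-\eta\}$.

A forward integral curve of $\nabla u$ which starts in this set stays in it. It exists for all time, since $\nabla u$ is tangent to the boundary in the Neumann case, and the set misses the boundary in the Dirichlet case. Along such a curve,
$$\frac d{ds}\big(|\nabla u|^2-2a(1-u)\big)=2\nabla^2u(\nabla u,\nabla u)+2a|\nabla u|^2\ge0 .$$
Also $\liminf_{s\to\infty}|\nabla u|=0$, because $u$ is bounded. It follows that $|\nabla u|^2\le2a(1-u)$, and so
$$|\nabla\Theta|^2\le\frac{2a}{2-\eta}<1\qquad\text{on }\{1-\eta<u<1\}.$$
The same argument applies to $-u$. Hence the supremum in (a) is attained at a point where $|u|<1$. By Step (1), $\mathcal Z\ne\emptyset$.

\textbf{Step (4)}. Assume (c). By (\ref{strong}), $\nabla^2\Theta=0$ on the dense open set $\{|u|<1\}$, and there $Q=d\Theta\otimes d\Theta$. By continuity, $Q$ is the orthogonal projection onto a parallel line field $L$ on all of $M^n$, and
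\begin{align}
\nabla u\in L,\qquad \nabla^2u=-uQ. \label{L}
\end{align}

At a boundary point with $|u|<1$, the line $L=\mathbb R\nabla u$ is tangent to $\partial M^n$ in the Neumann case, and normal in the Dirichlet case. At a boundary point with $|u|=1$, it is tangent or normal because $\vec n$ is an eigenvector of $Q$. By continuity, $L$ is everywhere tangent or everywhere normal on each boundary component.

Let $\Sigma$ be the union of the components of normal type. As $L$ is parallel, each of them has a collar isometric to a product. By (\ref{L}), $u$ equals $\pm\cos s$ (Neumann) or $\pm\sin s$ (Dirichlet) on this collar, where $s$ is the distance to $\Sigma$. So the double $M'$ of $M^n$ along $\Sigma$ is a smooth Riemannian manifold, and $L$ and the even or odd extension of $u$ are smooth on it. If $\Sigma=\emptyset$, let $M'=M^n$.

On the universal cover $\tilde M$ of $M'$, the line field $L$ is spanned by a parallel unit vector field. This field is a gradient. It is tangent to the boundary, so its flow is complete. Hence $\tilde M=\mathbb R\times\tilde N$ isometrically. By (\ref{L}) and (c), the lift of the extended function is $\sin s$, after a translation of $\mathbb R$.

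\textbf{Step (5)}. Let $\Pi$ be the group of all lifts to $\tilde M$ of the identity of $M'$ and, if $\Sigma\neq\emptyset$, of the reflection of $M'$ in $\Sigma$. Then $M^n=\tilde M/\Pi$. An isometry is determined by its value and differential at one point. Therefore an element of $\Pi$ with a fixed point is either the identity, or a reflection $(s,y)\mapsto(2s_*-s,y)$ whose mirror lies over $\Sigma$.

The group $\Pi$ preserves $L$ and $|\sin s|$. So it acts by product isometries, and it acts on $\mathbb R$ through a discrete group $\Gamma$. By the previous paragraph, the kernel $\Pi_0$ of $\Pi\to\Gamma$ acts freely on $\tilde N$. With $N=\tilde N/\Pi_0$, we get
$$M^n=(\mathbb R\times N)/\Gamma .$$
Since $M^n$ is compact, so are $\mathbb R/\Gamma$ and the generic fiber $N$ of $M^n\to\mathbb R/\Gamma$. Hence $\Gamma$ is infinite cyclic or infinite dihedral.

If $\Gamma$ is cyclic, it contains no reflection. So $\Sigma=\emptyset$, and $\Gamma$ preserves $\sin s$. It is then generated by $(s,y)\mapsto(s+2\pi j,\iota(y))$, where $j\in\mathbb Z^+$ and $\iota$ is an isometry of $N$. This is case (1) of (d).

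If $\Gamma$ is dihedral, it is generated by the maps $(s,y)\mapsto(2s_i-s,\iota_i(y))$ for $i=0,1$, where $s_0<s_1$ and $\iota_i^2=\mathrm{id}$. So $M^n$ is $[s_0,s_1]\times N$, with each end glued to itself by $\iota_i$. The pull-back of $u$ to $(s_0,s_1)\times N$ is smooth and has absolute value $|\sin s|$. It therefore equals $\sin s$, after a shift of $s$ by $\pi$ if needed.

If $\iota_i$ has a fixed point, then so does some element of $\Pi$ representing this generator. Hence $\iota_i=\mathrm{id}$, the end is a component of $\Sigma$, and the boundary condition gives $\cos s_i=0$ or $\sin s_i=0$. Otherwise the end is folded, and smoothness of $u$ across it gives $\cos s_i=0$. This is case (2) of (d).

Finally, if one end is a component of $\partial M^n$, then $N$ is closed. This always happens in the Dirichlet case, and $N$ is also closed when $\partial M^n=\emptyset$.
\end{proof}

\begin{thebibliography}{HXY}

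\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

\bibitem[AX]{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

\bibitem[BB]{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, European Mathematical Society, 2011.

\bibitem[BNS]{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022); arXiv:2011.08383.

\bibitem[Ch]{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).

\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

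\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem[Co]{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).

\bibitem[FO]{FO} A. Farina and J. Oc\'ariz, \emph{Splitting theorems on complete Riemannian manifolds with nonnegative Ricci curvature}, arXiv:2001.02468.

\bibitem[Gi]{Gi} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem[GMS]{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

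\bibitem[Han]{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. 373 (2020).

\bibitem[HW]{HW} F. Hang and X. Wang, \emph{A remark on Zhong-Yang's eigenvalue estimate}, Int. Math. Res. Not. (2007).

\bibitem[HP]{HP} S. Honda and Y. Peng, \emph{Sharp gradient estimate, rigidity and almost rigidity of Green functions on non-parabolic $\RCD(0,N)$ spaces}, arXiv:2308.03974.

\bibitem[HXY]{HXY} Q. Hu, G. Xu and C. Yu, \emph{The rigidity and stability of gradient estimates}, arXiv:2208.02944.

\bibitem[JZ]{JZ} Y. Jiang and H.-C. Zhang, \emph{Sharp spectral gaps on metric measure spaces}, arXiv:1503.00203.

\bibitem[KKS]{KKS} V. Kapovitch, C. Ketterer and K.-T. Sturm, \emph{On gluing Alexandrov spaces with lower Ricci curvature bounds}, arXiv:2003.06242.

\bibitem[KKL]{KKL} C. Ketterer, Y. Kitabeppu and S. Lakzian, \emph{The rigidity of sharp spectral gap in non-negatively curved spaces}, arXiv:2110.05045.

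\bibitem[Kr]{Kr} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. 36 (1992).

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem[MS]{MS} A. Mondino and D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.

\bibitem[MW]{MW} A. Mondino and G. Wei, \emph{On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019).

\bibitem[Ra]{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).

\bibitem[Sa]{Sa} G. Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

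\bibitem[Sun]{Sun} L. Sun, \emph{Sharp gradient comparison and rigidity for semilinear equations on manifolds}, arXiv:2610.34207.

\bibitem[XX]{XX} G. Xu and X. Xue, \emph{The rigidity of eigenfunctions' gradient estimates}, arXiv:2405.05517.

\bibitem[ZY]{ZY} J.-Q. Zhong and H.-C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).

\end{thebibliography}

\end{document}
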